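\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title[Lines on cubic fourfolds and bundles on K3 surfaces]{Lines on cubic fourfolds and vector bundles on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\End{End}
\DeclareMathOperator\disc{disc}
\newcommand\Kn{K3$^{[n]}$}
\renewcommand\phi\varphi
\renewcommand\theenumi{\alph{enumi}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
We show that a cubic fourfold has an associated K3 surface $S$ if and only if its variety of lines $F$ is isomorphic, not just birational, to a moduli space of slope-stable vector bundles on $S$. We determine all $r$ for which $F$ is birational to a moduli space of sheaves of rank $r$ on a K3 surface. When $F$ has Picard number at least 3, all but finitely many of these ranks are realized by isomorphisms. When it has Picard number at least 4, the conditions of Hassett and Galkin--Shinder are equivalent. Both bounds are sharp.
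\end{abstract}

\maketitle

Two conditions on a smooth complex cubic fourfold $X$ have been proposed as tests for rationality. The first asks for an associated K3 surface, as defined by Hassett \cite{hassett}. The second, due to Galkin and Shinder \cite{gs}, asks that the variety $F$ of lines on $X$ be birational to the Hilbert square of a K3 surface. Addington \cite{add} showed that the first holds exactly when $F$ is birational to a moduli space of sheaves on a K3 surface; the second says that the sheaves can be taken of rank 1. In this note we replace ``birational'' by ``isomorphic'' in his theorem, and we find all the ranks that can be used. For recent work on rationality itself, which we do not use, see \cite{guere,openai}.

We begin with some notation. Let $\rho$ be the rank of $H^{2,2}(X,\Z)$, which is also the Picard number of $F$. Hassett's divisor $\mathcal C_d$ consists of the cubics for which the square of the hyperplane class lies in a primitive rank-2 sublattice of $H^{2,2}(X,\Z)$ of discriminant $d$. By \cite[Thms.~1 and 2]{add}, the two conditions above say that $X\in\mathcal C_d$ for some $d$ satisfying, respectively,
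\begin{gather}
4\nmid d,\quad 9\nmid d,\quad\text{and $p\nmid d$ for all odd primes $p\equiv2\ (\mathrm{mod}\ 3)$,} \label{two}\tag{$**$}\\
da^2=2(m^2+m+1)\quad\text{for some }a,m\in\Z. \label{three}\tag{$*{*}*$}
\end{gather}

\begin{thm}\label{main1}
The following are equivalent:
\begin{enumerate}
\item $X$ lies on a divisor $\mathcal C_d$ with $d$ as in \eqref{two}.
\item There is a K3 surface $S$ and a Hodge isometry of transcendental lattices $T_X\cong T_S(-1)$.
\item $F$ is isomorphic to a fine moduli space of $\mu$-stable vector bundles on a K3 surface.
\end{enumerate}
Every surface $S$ as in \textup{(b)} can be used in \textup{(c)}.
\end{thm}

The isomorphism statements known before require complexes or Brauer classes. Under these conditions $F$ is a moduli space of Bridgeland-stable objects by Bayer and Macr\`i \cite{bm}. Following Minamide, Yanagida, and Yoshioka \cite{myy}, they also showed that such a space is a moduli space of \emph{twisted} sheaves on \emph{another} K3 surface \cite[\S7]{bm_proj}. Prieto-Monta\~nez \cite{prieto} applied this to $F$, using Huybrechts' twisted version \cite{huy_cubic} of Addington's theorem. We borrow from \cite{myy,bm_proj} the idea of choosing an isotropic vector adapted to a given chamber, and show that both the twist and the change of surface can be avoided.

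For $\rho\ge3$ we can prescribe the rank as well as the surface.

\begin{thm}\label{main2}
Suppose that $\rho\ge3$. There is an $r_0$, depending on $X$, such that for every K3 surface $S$ and every $r\ge r_0$ the following are equivalent:
\begin{enumerate}
\item $F$ is birational to a moduli space of stable sheaves of rank $r$ on $S$.
\item $F$ is isomorphic to a moduli space of $\mu$-stable vector bundles of rank $r$ on $S$.
\end{enumerate}
\end{thm}

\noindent This fails for a very general $X\in\mathcal C_{38}$, where $\rho=2$. The proof uses equidistribution of Hecke points, and it gives no explicit value for $r_0$.

It remains to find the ranks. Say that $r\ge1$ \emph{occurs} if $F$ is birational to a moduli space of stable sheaves of rank $r$ on some K3 surface. Fix $S$ as in Theorem \ref{main1}(b), and say that $r$ is \emph{allowed} if there are $c\in\NS(S)$ and $s\in\Z$ with
\[ c^2-2rs=2,\qquad \gcd(r,\,s,\,c.\NS(S))=1. \]
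For odd $r$ this just asks for a solution of $c^2\equiv2\pmod r$; in particular 1 is allowed. We will see that the condition is independent of $S$, and that every rank that occurs is allowed.

When $\rho=3$, put $\Delta=-\disc\NS(S)>0$ and let $D$ be the discriminant of the field $\Q(\sqrt\Delta)$. Call $X$ \emph{exceptional} if $D>1$ and
\begin{itemize}
\item[(E1)] $\NS(S)\otimes\Q$ contains a vector of square $-2$;
\item[(E2)] every odd prime dividing $D$ divides $c^2$ for all $c\in\NS(S)$;
\item[(E3)] if $D$ is even, then $8\nmid D$ and $c^2\equiv0$ or $6\pmod 8$ for all $c\in\NS(S)$.
\end{itemize}
These conditions depend only on the genus of $\NS(S)$, hence only on $X$.

\begin{thm}\label{main3}
Suppose that $X\in\mathcal C_d$ with $d$ as in \eqref{two}.
\begin{enumerate}
\item If $\rho\ge4$, every allowed rank occurs.
\item If $\rho=3$ and $X$ is not exceptional, every allowed rank occurs. If $X$ is exceptional, there is a sign $\epsilon$ such that an allowed $r$ prime to $D$ occurs if and only if the Kronecker symbol $\left(\frac Dr\right)$ equals $\epsilon$.
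\item If $\rho=2$, then $r$ occurs if and only if $da^2=2(m^2+mr+r^2)$ has an integer solution in which $\gcd(m,r)=1$, or in which $\gcd(m,r)=3$ and $3\nmid d$.
\end{enumerate}
\end{thm}

\noindent The allowed ranks not covered by (b) are settled in Proposition \ref{exceptional}. Taking $r=1$ in (c) gives back \eqref{three}, and taking $r=1$ in (a) and (b) gives:

\begin{cor}\label{maincor}
Suppose that $X$ has an associated K3 surface and $\rho\ge3$. Then $F$ is birational to the Hilbert square of a K3 surface, except precisely when $\rho=3$, $X$ is exceptional, and $\epsilon=-1$.
\end{cor}

\noindent The exception does arise, for example inside $\mathcal C_{78}$. Ouchi \cite{ouchi} had verified the Galkin--Shinder condition for certain families of rational cubics in $\mathcal C_8$ and $\mathcal C_{18}$.

\subsection*{Outline}
The first three sections apply to varieties of \Kn-type in every dimension. In \S\ref{cusps} we describe presentations as a moduli space by isotropic vectors in Markman's lattice, and decide which vectors give isomorphisms. In \S\ref{hecke} we move such a vector into good position without changing its rank or its K3 surface. In \S\ref{ranks} we prove a local-to-global principle for the rank. We deduce the three theorems in \S\ref{proofs}, and give the two examples in \S\ref{examples}.

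\subsection*{Conventions}
K3 surfaces and varieties of \Kn-type are projective, and $n\ge2$. The Mukai pairing is given by $(r,c,s)^2=c^2-2rs$. A \emph{moduli space of stable sheaves} is a space $M_H(v)$, where $v=(r,c,s)$ is primitive, $r>0$, $v^2=2n-2$, and $H$ is \emph{generic}, meaning that it lies on none of the walls of \cite[\S4.C]{hl}. This is a non-empty variety of \Kn-type \cite{yoshioka}. We call it a \emph{moduli space of $\mu$-stable vector bundles} if every sheaf it parametrizes is $\mu$-stable and locally free. Ample classes may have real coefficients. We write $q(x)=x^2/2$.

\section{Cusps of the Markman--Mukai lattice}\label{cusps}

Let $Y$ be a variety of \Kn-type with Picard number $\rho$. We use the global Torelli theorem of Verbitsky in the following form.

\begin{thm}[Markman {\cite[Thm.~1.3 and \S9]{markman}}]\label{torelli}
There is an extension of lattices and Hodge structures $H^2(Y,\Z)\subset\Lambda\cong U^4\oplus(-E_8)^2$, in which $H^2(Y,\Z)=v^\perp$ for a primitive vector $v$ of square $2n-2$, with these properties:
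\begin{enumerate}
\item For a moduli space $M_H(v)$ on $S$, Mukai's isomorphism identifies the extension with $v^\perp\subset H^*(S,\Z)$.
\item $Y_1$ is birational to $Y_2$ if and only if some Hodge isometry $\Lambda_1\to\Lambda_2$ takes $v_1$ to $\pm v_2$.
\item If such an isometry takes an ample class to an ample class, then $Y_1\cong Y_2$.
\end{enumerate}
\end{thm}

Let $N\subset\Lambda$ be the lattice of $(1,1)$-classes, of signature $(2,\rho-1)$, and let $V=\NS(Y)_\Q$ be the orthogonal to $v$ in $N_\Q$. A \emph{cusp} is a vector $w\in N$ with $w^2=0$ and $w.N=\Z$. Its \emph{rank} is $v.w$.

Given a cusp $w$, we can choose an isotropic $e\in N$ with $e.w=1$. The Hodge structure $w^\perp/w\cong\langle e,w\rangle^\perp\subset\Lambda$ is then $H^2(S_w,\Z)$ for a K3 surface $S_w$. This surface is unique up to isomorphism, and it is projective because $\langle e,w\rangle^\perp\cap N$ has signature $(1,\rho-2)$. We get a Hodge isometry
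\begin{equation}\label{marking}
\Lambda\cong H^*(S_w,\Z),\qquad w\mapsto(0,0,-1),\quad v\mapsto(r,c,s),
\end{equation}
where $r$ is the rank of $w$. Thus Theorem \ref{torelli} gives the following, which for $r=1$ is \cite[Prop.~5]{add}.

\begin{lem}\label{birational}
Let $r\ge1$. Then $Y$ is birational to a moduli space of stable sheaves of rank $r$ on $S$ if and only if there is a cusp $w$ of rank $r$ with $S_w\cong S$. \qed
\end{lem}

For the biregular version we need a standard kind of estimate.

\begin{lem}\label{bundles}
If $r>n(n-1)$, then every $2n$-dimensional moduli space of stable sheaves of rank $r$ on a K3 surface is a moduli space of $\mu$-stable vector bundles.
\end{lem}

\begin{proof}
Write $v=(lr',lc',s)$ with $(r',c')$ primitive and $l>0$. Then $l$ divides $q(v)=n-1$. Take a sheaf in $M_H(v)$ and a filtration of it with torsion-free $\mu$-stable quotients $E_i$ of the same slope. As $H$ is generic, \cite[Thm.~4.C.3]{hl} shows that the double dual of $E_i$ has Mukai vector $v_i=(l_ir',l_ic',s_i)$ for some positive integers $l_i$ with sum $l$. Moreover $\sum s_i=s+k$, where $k\ge0$ is the total length of the sheaves $E_i^{\vee\vee}/E_i$.

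Stability gives $q(v_i)\ge-1$, so
\[ r(ls_i-l_is)=l_i\,q(v)-\frac{l^2}{l_i}\,q(v_i)\le(n-1)\Bigl(l_i+\frac l{l_i}\Bigr)\le(n-1)(l+1)<r. \]
Hence each integer $ls_i-l_is$ is at most 0. Their sum is $lk$, so they all vanish and $k=0$. Now $v_i=(l_i/l)v$, and since $v$ is primitive the filtration has only one step.
\end{proof}

\begin{prop}\label{criterion}
For $r>n(n-1)$ and a K3 surface $S$, the following are equivalent:
\begin{enumerate}
\item Some cusp $w$ of rank $r$ with $S_w\cong S$ is orthogonal to an ample class of $Y$.
\item $Y$ is isomorphic to a moduli space of $\mu$-stable vector bundles of rank $r$ on $S$.
\end{enumerate}
\end{prop}

\begin{proof}
In the coordinates \eqref{marking}, the orthogonal to $\langle v,w\rangle$ in $N_\R$ consists of the vectors
\[ \hat H=(0,H,H.c/r),\qquad H\in\NS(S)_\R, \]
and $\hat H^2=H^2$. If $H$ is a generic polarization, then on $M_H(v)$ a non-zero multiple of $\hat H$ is the class of the globally generated determinant line bundle that defines the map to the Donaldson--Uhlenbeck space. That map is injective on $\mu$-stable bundles; see \cite{li} or \cite[\S8.2]{hl}. By Lemma \ref{bundles} it is therefore finite, so one of $\pm\hat H$ is ample on $M_H(v)$. This proves (b) $\Rightarrow$ (a).

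\smallskip
(a) $\Rightarrow$ (b): The $H$ for which $\hat H$ is ample on $Y$ form a non-empty open cone of classes of positive square. Compose \eqref{marking} with a sign change on $H^2(S,\Z)$ and with reflections in $(-2)$-classes of $\NS(S)$, so that this cone meets the ample cone of $S$. These operations may change $c$, but they fix $(0,0,-1)$ and $r$. The cone now contains a generic polarization $H$. Up to an overall sign, \eqref{marking} takes an ample class of $Y$ to an ample class of $M_H(v)$, and Theorem \ref{torelli}(c) applies.
\end{proof}

Suppose that $\rho\ge2$, as is the case whenever there is a cusp. Let $\Omega$ be the set of isotropic lines in $N_\R$ that are orthogonal to an ample class. An isotropic vector defines a non-zero linear form on $V_\R$, and it spans a line in $\Omega$ exactly when this form takes both signs on the ample cone. So $\Omega$ is open in the quadric of isotropic lines. For $A$ ample, the space $\langle v,A\rangle^\perp\subset N_\R$ is non-zero and negative definite. Hence $\Omega$ is non-empty, and no line in $\Omega$ is orthogonal to $v$.

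For $u,y\in N$ with $u^2=u.y=0$ we have the Eichler transvection
\[ E_{u,y}(x)=x+(x.u)y-(x.y)u-q(y)(x.u)u, \]
which is a Hodge isometry of $\Lambda$.

\begin{thm}\label{general1}
If $T_Y$ is Hodge-isometric to $T_S$ for a K3 surface $S$, then $Y$ is isomorphic to a moduli space of $\mu$-stable vector bundles on $S$.
\end{thm}

\begin{proof}
By \cite[Prop.~4]{add} there is a cusp $w$ with $S_w\cong S$. The quadric of isotropic lines is smooth and has a rational point, so its rational points are dense in its real points. Thus we can find $u\in N$ spanning a line in $\Omega$, with $u.w\ne0$. As $N$ has rank at least 3, there is a $y\in N$ with $u.y=0$ and $q(y)\ne0$. The vectors
\[ w_k=E_{u,ky}(w)=-k^2q(y)(w.u)\,u+O(k) \]
are cusps with $S_{w_k}\cong S$. For large $k$ they span lines in $\Omega$, and $|v.w_k|\to\infty$ because $v.u\ne0$. Apply Proposition \ref{criterion} to $\pm w_k$.
\end{proof}

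In particular this applies to every hyperk\"ahler birational model of a moduli space of stable sheaves on $S$. The two-dimensional analogue is due to Huybrechts \cite{huy_abelian}, and the case of Hilbert schemes of reflexive K3 surfaces goes back to Bruzzo and Maciocia \cite{bruzzo}, for Gieseker stability.

\section{Moving a cusp without changing its rank}\label{hecke}

The transvections above change the rank. Isometries of $\Lambda$ that fix $v$ preserve it, but they need not move a given cusp into $\Omega$. We gain more freedom by using the isometries of a neighbouring lattice. The next lemma is a form of the isomorphism between two-dimensional moduli spaces with Mukai vectors $(a,b,t)$ and $(m^2a,mb,t)$ used by Madonna and Nikulin \cite[Thm.~3.1]{mn}.

\begin{lem}\label{neighbour}
Let $w$ be a cusp, let $e\in N$ be isotropic with $e.w=1$, and let $m>0$ divide the rank of $w$. Let $\phi$ be the isometry of $\Lambda_\Q$ that sends $e$ to $me$ and $w$ to $w/m$, and fixes $\langle e,w\rangle^\perp$. Then $v\in\phi\Lambda$.

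If $\delta$ is a Hodge isometry of $\phi\Lambda$ fixing $v$, then $e.\delta w$ is an integer. If this integer is prime to $m$, then $\delta w$ is a cusp of $\Lambda$ with the same rank as $w$, and $S_{\delta w}\cong S_w$.
\end{lem}

\begin{proof}
The coefficient of $e$ in $v$ is $v.w$, so $v\in\phi\Lambda$. Put $x=\delta w$. Since $x/m\in\phi\Lambda$, we can write
\[ x=m^2a\,e+mb+tw \]
with $a,t\in\Z$ and $b\in\langle e,w\rangle^\perp\cap N$. Thus $x\in N$ and $e.x=t$. Also $m\,\delta\phi e$ lies in $N$ and has product $m^2$ with $x$. So if $t$ is prime to $m$ then $x$ is a cusp, and clearly $v.x=v.w$.

If $z\in\Lambda$ is orthogonal to $x$, then $t(z.w)\equiv0\pmod m$, so $m$ divides $z.w$ and $z\in\phi\Lambda$. This gives an inclusion
\[ (x^\perp\cap\Lambda)/\Z x\ \subset\ (x^\perp\cap\phi\Lambda)/\Z(x/m). \]
Both lattices are unimodular, so they are equal. The first is $H^2(S_x,\Z)$, and $\delta\phi$ identifies $H^2(S_w,\Z)$ with the second.
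\end{proof}

For the rest of this section assume that $\rho\ge3$. Let $G\cong\SO(1,\rho-1)^\circ$ be the identity component of $\mathrm O(V_\R)$. We let $\mathrm O(V_\R)$ act on $\Lambda_\R$, fixing $v$ and $T_Y$ pointwise. Then $G$ acts transitively on
\[ Z=\{x\in N_\R: x^2=0,\ v.x=1\}. \]
Projection to $V_\R$ identifies $Z$ with the set of vectors of square $-1/v^2$, that is, with the set of co-oriented hyperplanes in the hyperbolic space $\mathbb H$ of $V_\R$.

\begin{lem}\label{dynamics}
Let $\Gamma\subset G$ be a subgroup of finite index in $\mathrm O(\NS(Y))$.
\begin{enumerate}
\item Every non-empty $\Gamma$-invariant open subset of $Z$ is dense.
\item Some compact subset of $Z$ meets every $\Gamma$-orbit.
\item Let $g_i\in G\cap\mathrm O(V)$ be a sequence of rational isometries whose denominators, in a fixed basis, tend to infinity. Then any non-empty open subset of $G$ meets $\Gamma g_i\Gamma$ for all large $i$.
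\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $G$ is simple, $\Gamma$ is a lattice in it, and the stabilizer of a point of $Z$ is not compact. By Moore's theorem \cite[Thm.~2.2.6]{zimmer}, $\Gamma$ acts ergodically on $Z$.

(b) Since $\Gamma\backslash\mathbb H$ has finite volume, there is a compact $K\subset\mathbb H$ such that the complement of $\Gamma K$ lies in a disjoint union of open horoballs. A hyperplane is connected and contains a complete geodesic, so it does not lie in this union. Hence it has a translate meeting $K$, and the hyperplanes meeting $K$ form a compact set.

(c) We use the theorem of Eskin and Oh \cite{eo}, which extends work of Clozel, Oh, and Ullmo. It says that for an arithmetic subgroup $\Gamma$ of a connected, non-compact, $\Q$-simple group $G$, and elements $g_i$ of its commensurator, the finite sets $\Gamma\backslash\Gamma g_i\Gamma$ become equidistributed in $\Gamma\backslash G$ provided that
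\[ [\Gamma:\Gamma\cap g_i^{-1}\Gamma g_i]\to\infty. \]

Suppose that these indices are bounded along a subsequence. As $\Gamma$ is finitely generated, one finite-index subgroup $\Gamma_0$ then preserves all the lattices $P_i=g_i^{-1}P$ in the subsequence, where $P=\NS(Y)$. By Borel's density theorem $\Gamma_0$ acts absolutely irreducibly on $V$, so its $\Z$-span contains $k\End(P)$ for some $k>0$. If $ty\in P_i$ with $t\in\Q$ and $y$ primitive in $P$, it follows that $ktP\subset P_i$. The pairing on $P_i$ is integral, so this bounds the denominator of $t$. Hence the $g_i^{-1}$ have bounded denominators, and so do their adjoints $g_i$, a contradiction.
\end{proof}

\begin{thm}\label{general2}
Suppose that $\rho\ge3$. There is an $r_0$, depending on $Y$, with the following property. If $Y$ is birational to a moduli space of stable sheaves of rank $r\ge r_0$ on a K3 surface $S$, then $Y$ is isomorphic to a moduli space of $\mu$-stable vector bundles of rank $r$ on $S$.
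\end{thm}

\begin{proof}
Suppose not. By Lemma \ref{birational} and Proposition \ref{criterion} there are cusps $w_i$ of ranks $r_i\to\infty$ such that no cusp with the same rank and the same K3 surface as $w_i$ is orthogonal to an ample class. We will pass to subsequences freely. Let $m_i$ be the largest prime power dividing $r_i$, so that $m_i\to\infty$. Choose $e_i$ and $\phi_i$ as in Lemma \ref{neighbour}, and put $\Lambda_i=\phi_i\Lambda$.

\smallskip
Step 1: the $\Lambda_i$ are translates of one lattice. The vectors $\phi_i^{-1}v\in N$ all have square $2n-2$. The isometries of $\Lambda$ that fix $T_Y$ pointwise form a subgroup of finite index in $\mathrm O(N)$, so they have finitely many orbits on such vectors \cite[Thm.~6.9]{bhc}. We may assume that the $\phi_i^{-1}v$ lie in a single orbit. Then the $\Lambda_i$ lie in a single orbit of $\mathrm O(V)$. Since $G$ has finite index in $\mathrm O(V_\R)$, we may assume further that
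\[ \Lambda_i=g_i\Lambda',\qquad g_i\in G\cap\mathrm O(V), \]
for a fixed lattice $\Lambda'\subset\Lambda_\Q$.

Let $\Gamma\subset G$ be the subgroup preserving both $\Lambda$ and $\Lambda'$; it has finite index in $\mathrm O(\NS(Y))$. Multiplying $g_i$ on the right by an element of $\Gamma$, we may assume by Lemma \ref{dynamics}(b) that the points
\[ x_i=g_i^{-1}w_i/r_i\in Z \]
converge to some $x_\infty\in Z$. The denominators of the $g_i$ tend to infinity, because $w_i$ is primitive in $\Lambda$ and $w_i/m_i\in g_i\Lambda'$.

\smallskip
Step 2: moving finitely many hyperplanes at once. The $\Z$-span of $\Gamma$ in $\End(\Lambda')$ is spanned by a finite subset $\Sigma\subset\Gamma$. Let $Z^\circ$ be the set of points of $Z$ that have a $\Gamma$-translate orthogonal to an ample class. It is open and non-empty, hence dense by Lemma \ref{dynamics}(a). So for each $\sigma\in\Sigma$, the condition $g\sigma x_\infty\in Z^\circ$ holds for $g$ in a dense open subset of $G$. These finitely many subsets have a common point. By continuity there is a non-empty open set $B\subset G$ such that
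\[ g\sigma x_i\in Z^\circ\quad\text{for all $g\in\Gamma B$, all $\sigma\in\Sigma$, and all large $i$.} \]
By Lemma \ref{dynamics}(c) we can fix a large $i$ and a $\gamma\in\Gamma$ with $g_i\gamma\in\Gamma B$. Put $\delta_\sigma=g_i\gamma\sigma g_i^{-1}$. These are Hodge isometries of $\Lambda_i$ that fix $v$, and $\delta_\sigma w_i/r_i\in Z^\circ$ for every $\sigma\in\Sigma$.

\smallskip
Step 3: one of the $\delta_\sigma w_i$ is a cusp. Since $\gamma^{-1}$ is an integral combination of the elements of $\Sigma$, the identity is an integral combination of the $\delta_\sigma$. Thus $1=e_i.w_i$ is an integral combination of the integers $e_i.\delta_\sigma w_i$. Because $m_i$ is a prime power, one of these integers is prime to $m_i$. By Lemma \ref{neighbour}, the corresponding $\delta_\sigma w_i$ is a cusp with the same rank and the same K3 surface as $w_i$. So are its $\Gamma$-translates, and one of those is orthogonal to an ample class. This contradicts the choice of $w_i$.
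\end{proof}

\section{The ranks of cusps}\label{ranks}

Assume that $N$ has a cusp. By the proof of Theorem \ref{general1} it has a cusp $f$ of non-zero rank. Put $S=S_f$ and $L=\NS(S)$, and write
\[ N=\Z e\oplus L\oplus\Z f,\qquad q(ae+b+a'f)=aa'+q(b). \]
A subscript $p$ denotes $p$-adic completion. A \emph{cusp of $N_p$} is an isotropic $w\in N_p$ with $w.N_p=\Z_p$, and its rank is again $v.w$.

\begin{lem}\label{local}
\begin{enumerate}
\item If $u\in N_p$ satisfies $u.N_p=\Z_p$, then some isometry of $N_p$ takes $u$ to $e+q(u)f$.
\item Suppose that $v.N=\Z$, and let $r\ge1$. Then every $N_p$ has a cusp of rank $r$ if and only if there is a vector $u=re+c+tf\in N$ with $u^2=v^2$ and $u.N=\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $u=ae+b+a'f$. If neither $a$ nor $a'$ is a unit, then $b.y$ is a unit for some $y\in L_p$, and applying $E_{f,y}$ makes $a'$ a unit. Exchanging $e$ and $f$ if necessary, we may assume that $a$ is a unit. Now apply $E_{f,-b/a}$, and rescale $e$ and $f$ by inverse units.

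(b) Given $u$, part (a) provides an isometry of $N_p$ taking $u$ to $v$, and this takes $f$ to a cusp of rank $r$. Conversely, by (a) a cusp of $N_p$ of rank $r$ can be moved to $f$, which moves $v$ to a vector $u_p=re+c_p+t_pf$. Choose $c\in L$ close to $c_p$ for all $p\mid r$. Then $t=(q(v)-q(c))/r$ is an integer close to each $t_p$, and $u=re+c+tf$ is as required.
\end{proof}

When $\rho=3$ there is an obstruction to passing from local cusps to a global one. It is an instance of the spinor exceptions for ternary forms studied by Kneser \cite{kneser}. We describe it by Hilbert symbols, as Colliot-Th\'el\`ene and Xu do \cite{ctx}.

So suppose for the moment that $\rho=3$, and put $\Delta=-\disc L>0$. On $L_\Q$ the form $q$ is a multiple of $x_1^2-\Delta x_2^2$. Hence the Hilbert symbol
\[ \kappa_p=(-q(b),\Delta)_p \]
has the same value for all $b\in L\otimes\Q_p$ with $q(b)\ne0$. For a non-zero isotropic vector $w=ae+b+a'f$ in $N\otimes\Q_p$, define
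\[ \beta_p(w)=\begin{cases}(a,\Delta)_p&\text{if }a\ne0,\\ \kappa_p\,(a',\Delta)_p&\text{if }a'\ne0.\end{cases} \]
The two formulas agree because $aa'=-q(b)$. If $a=a'=0$ then $\Delta$ is a square in $\Q_p$, and we put $\beta_p(w)=1$. The function $\beta_p$ is locally constant. By Hilbert reciprocity,
\begin{equation}\label{reciprocity}
\textstyle\prod_p\beta_p(w)=1\quad\text{when $w$ is rational.}
\end{equation}

\begin{lem}\label{reflection}
Reflection in a non-isotropic vector $y\in N\otimes\Q_p$ multiplies $\beta_p$ by $\kappa_p\,(-q(y),\Delta)_p$. Hence every isometry multiplies $\beta_p$ by a constant. For a rotation $g$ with spinor norm $\theta(g)$, this constant is $(\theta(g),\Delta)_p$.
\end{lem}

\begin{proof}
Let $w'$ be the reflection of $w$. By continuity we may assume that $f.w$, $f.w'$, and $y.w$ are non-zero. Let $b$ be the component of $w'$ in $\langle f,w\rangle^\perp\cong L\otimes\Q_p$. Expanding $q(w')=0$ gives
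\[ (f.w)(f.w')(w.w')=-(f.w)^2q(b). \]
Now substitute $w.w'=-(y.w)^2/q(y)$ and take the symbol with $\Delta$.
\end{proof}

Return to any $\rho\ge3$. Fix $r\ge1$ and put $w_0=rf/(v.f)$. This is a cusp of $N_p$ of rank $r$ for almost all $p$.

\begin{prop}\label{global}
Suppose given a cusp $w_p\in N_p$ of rank $r$ for every $p$, with $w_p=w_0$ for almost all $p$. If $\rho\ge4$, or if $\rho=3$ and $\prod_p\beta_p(w_p)=1$, then $N$ has a cusp of rank $r$.
\end{prop}

\begin{proof}
Let $W=\langle v,w_0\rangle^\perp\subset V$, which is isometric to $L_\Q$. By Witt's theorem there are $g_p\in\SO(V_p)$ with $g_pw_0=w_p$, almost all equal to 1. We claim that there are $g_0\in\SO(V)$ and $h_p\in\SO(W_p)$, with $h_p$ preserving $N_p$ for almost all $p$, such that
\[ \theta(g_ph_p)=\theta(g_0)\quad\text{in $\Q_p^*/\Q_p^{*2}$ for all }p. \]

If $\rho\ge4$ then $\dim W\ge3$, so $\theta$ is surjective on $\SO(W_p)$ \cite[91:6]{omeara}. We can take $g_0=1$, and $h_p=1$ for almost all $p$.

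If $\rho=3$, the spinor norms of $\SO(W_p)$ are the $t$ with $(t,\Delta)_p=1$. By Lemma \ref{reflection} we have $(\theta(g_p),\Delta)_p=\beta_p(w_p)\beta_p(w_0)$, and by hypothesis and \eqref{reciprocity} the product of these signs is 1. So there is a $t\in\Q^*$ with $(t,\Delta)_p=(\theta(g_p),\Delta)_p$ for all $p$ \cite[Ch.~III, Thm.~4]{serre}. As $V$ is indefinite of dimension 3, we have $t=\theta(g_0)$ for some $g_0\in\SO(V)$ \cite[101:8]{omeara}. Choose $h_p$ of spinor norm $t\,\theta(g_p)$. For almost all $p$ this is a unit and $W_p\cap N_p$ is a unimodular binary lattice, so $h_p$ can be taken to be a product of two reflections in vectors of unit square. This proves the claim.

The rotations $g_ph_pg_0^{-1}$ have trivial spinor norm, and almost all preserve $N_p$. Strong approximation holds for the spinor kernel of an indefinite space of dimension at least 3 \cite[104:4]{omeara}. It gives a $g\in\SO(V)$ such that $k_p=gg_0(g_ph_p)^{-1}$ preserves $N_p$ for every $p$. The rational vector $gg_0w_0=k_pw_p$ is then a cusp of rank $r$ in every $N_p$, hence in $N$.
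\end{proof}

\begin{cor}\label{hilbert}
Suppose that $\rho\ge4$ and that $Y$ is birational to a moduli space of stable sheaves on a K3 surface. Then $Y$ is birational to a Hilbert scheme of points on a K3 surface if and only if $v.N=\Z$.
\end{cor}

\begin{proof}
By Lemma \ref{birational} the question is whether there is a cusp of rank 1. If there is, then $v.N=\Z$. For the converse apply Lemma \ref{local}(b) with $u=e+(n-1)f$, and then Proposition \ref{global}.
\end{proof}

For K3 surfaces with $U\subset\NS(S)$ this was known by work of Beckmann and of Mattei and Meinsma; see \cite[Prop.~5.12 and Thm.~5.13]{mm}.

\section{Proofs of Theorems 1, 2, and 3}\label{proofs}

Now take $Y=F$. By \cite[\S2]{add}, the lattice $N$ contains a primitive copy of $A_2$, with a basis $\lambda_1,\lambda_2$ satisfying
\[ v=\lambda_1,\qquad\lambda_1^2=\lambda_2^2=2,\qquad\lambda_1.\lambda_2=-1. \]
Its orthogonal in $\Lambda$ is the primitive cohomology of $X$, up to sign and Tate twist. We have $X\in\mathcal C_d$ exactly when $A_2$ lies in a primitive rank-3 sublattice of $N$ of discriminant $-d$. Note that $v.N=\Z$.

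\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In Theorem \ref{main1}, the implications (c) $\Rightarrow$ (a) $\Leftrightarrow$ (b) follow from \cite[Thm.~1]{add}. Given $S$ as in (b) we have $T_F\cong T_S$, so Theorem \ref{general1} applies. The resulting moduli space is fine because $v.N=\Z$ \cite[Thm.~4.6.5]{hl}. Theorem \ref{main2} is a case of Theorem \ref{general2}.
\end{proof}

We turn to Theorem \ref{main3}. By Lemma \ref{birational}, $r$ occurs if and only if $N$ has a cusp of rank $r$. By Lemma \ref{local}(b), $r$ is allowed if and only if every $N_p$ has one. In particular, being allowed is independent of $S$ and is necessary for occurring. The case $\rho=3$ needs a local calculation.

\begin{prop}\label{exceptional}
Suppose that $\rho=3$. If $X$ is not exceptional, every allowed rank occurs. If $X$ is exceptional, there are signs $\epsilon$ and $\epsilon'$ such that the following hold for every allowed $r$:
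\begin{enumerate}
\item If $r$ is prime to $D$, it occurs if and only if $\left(\frac Dr\right)=\epsilon$.
\item Otherwise $D$ is even and $r=2r'$ with $r'$ prime to $D$. In this case $r$ occurs if and only if $64\nmid\Delta$ or $\left(\frac D{r'}\right)=\epsilon'$.
\end{enumerate}
\end{prop}

\begin{proof}
First we describe $L_2$ when $D$ is even. Then $\Delta$ is even, so all products in $L$ are even. But $q$ takes an odd value on $L$. Otherwise each of $\lambda_1$, $\lambda_2$, and $\lambda_1+\lambda_2$, having $q=1$, would have an odd coefficient of $e$. So on $L_2$ we can write
\[ q=Ax_1^2+Cx_2^2, \]
where $A$ is a unit and $\Delta=-4AC$ up to the square of a unit. If moreover $8\nmid D$, then $D/4\equiv3\pmod4$, so
\[ C=4^kC'\quad\text{with }C'\equiv A\pmod4, \]
and on units $(\,\cdot\,,\Delta)_2$ is the non-trivial character modulo 4. In this situation (E3) says that $A\equiv3\pmod4$ and $k\ge1$. Note also that by Hasse--Minkowski, (E1) says that $\kappa_p=1$ for all $p$.

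\smallskip
Suppose that $X$ is not exceptional. If $D=1$ then every $\beta_p$ is trivial and Proposition \ref{global} applies. If $D>1$, it is enough to find one prime $p$ and one $y\in v^\perp\subset N_p$ such that $q(y)$ is a unit and
\[ \kappa_p\,(-q(y),\Delta)_p=-1. \]
Indeed, reflection in $y$ preserves the cusps of $N_p$ of rank $r$ and reverses $\beta_p$, so we can arrange that $\prod\beta_p(w_p)=1$. By Lemma \ref{local}(a), the values of $-q$ on $v^\perp\subset N_p$ are the numbers $z^2-q(b)$ with $z\in\Z_p$ and $b\in L_p$.

If (E1) fails, use the value 1 at a prime with $\kappa_p=-1$. Now assume (E1). If (E2) fails at $p$, then $z^2-q(b)$ has rank at least 2 modulo $p$, so it takes a value that is a non-residue, and we use that. If (E3) fails, take $p=2$. When $8\mid D$, use $1-4A\equiv5\pmod8$. When $8\nmid D$, use $-A$ if $A\equiv1\pmod4$, and use $1-A-C$ if $A\equiv3\pmod4$ and $k=0$. Both of these are $3$ modulo 4.

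\smallskip
Suppose now that $X$ is exceptional. For $p\nmid D$ we claim that $\beta_p=1$ on every cusp $ae+b+a'f$ of $N_p$. This is clear if $a$ or $a'$ is a unit. If neither is, some $E_{f,y}$ makes $a'$ a unit, and this isometry preserves the coordinate $a$ and hence $\beta_p$. By \eqref{reciprocity} and Proposition \ref{global}, it follows that an allowed $r$ occurs if and only if there are cusps $w_p\in N_p$ of rank $r$, for $p\mid D$, with
\[ \textstyle\prod_{p\mid D}\beta_p(w_p)=1. \]

For each $p\mid D$, apply a fixed isometry of $N_p$ that takes $v$ to $e+f$. By Lemma \ref{reflection} this changes $\beta_p$ by a sign independent of $r$. All products in $L_p$ are divisible by $p$, so the cusps of rank $r$ are now the vectors $ae+b+a'f$ with
\[ a+a'=r,\qquad aa'=-q(b),\qquad a\text{ or }a'\text{ a unit}. \]

If $p$ is odd then $p\mid aa'$. So $r$ is a unit, it is congruent modulo $p$ to $a$ or $a'$, and $\beta_p=(r,D)_p$. If $p=2$ and $r$ is odd, then $aa'$ is even, hence divisible by 4 by (E3), and again $\beta_2=(r,D)_2$. Since $\prod_{p\mid D}(r,D)_p=\left(\frac Dr\right)$ for $r>0$ prime to $D$, we obtain (a).

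If $p=2$ and $r$ is even, then $a$ and $a'$ are both units. By (E3) we have $aa'\equiv1\pmod4$, so $r=2r'$ with $r'$ odd. If $k=1$, that is, if $64\nmid\Delta$, then $-q$ takes every value congruent to 1 modulo 4 on $L_2$. So $a$ can be any unit, and $\beta_2$ takes both signs. If $k\ge2$ then $aa'\equiv-A\pmod8$, so $r\equiv a(1-A)\pmod8$, and $\beta_2$ is a fixed sign times $(r',D)_2$. For odd $p\mid D$ we have $\beta_p=(2,D)_p(r',D)_p$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Parts (a) and (b) follow from Propositions \ref{global} and \ref{exceptional}.

For (c), suppose that $\rho=2$. By \cite[Lem.~9]{add}, the projection of $N$ to the line orthogonal to $A_2$ is generated by a rational vector $\ell$ with $\ell^2=-d/3$. Consider $w=y+a\ell$, where $a\in\Z$ and $y\in A_2^*$ is determined by $y.\lambda_1=r$ and $y.\lambda_2=m$. Then
\[ 3w^2=2(m^2+mr+r^2)-da^2. \]
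Every element of $N$ has this form. If $3\mid d$, then $w\in N$ if and only if $r\equiv m\pmod3$. Otherwise $d\equiv2\pmod6$, and for a suitable sign of $\ell$ the condition is $r-m\equiv a\pmod3$.

Suppose that $w$ is a cusp and that a prime $p$ divides $m$ and $r$. Then $p^2\mid da^2$. If $p\ne3$, or if $p=3$ divides $d$, then $N_p=(A_2)_p\oplus\Z_p\ell$, and $w.\ell=-ad/3$ is divisible by $p$; for $p=3$ we use $9\nmid d$. This contradicts $w.N=\Z$. So $p=3$ and $3\nmid d$. If 9 divided $m$ and $r$, it would divide $a$, and $w/3$ would lie in $N$. This proves that the condition is necessary.

Conversely, take a solution with $\gcd(m,r)=1$. Reducing the equation modulo 3 shows that $w\in N$, after changing the sign of $a$ if necessary, and then $w$ is a cusp. Finally take a solution with $\gcd(m,r)=3$ and $3\nmid d$. Then $3\mid a$. But $9\nmid a$, because $x^2+xy+y^2$ is not divisible by 9 for coprime $x$ and $y$. So we can choose the sign of $a$ with $w\in N$ and $w/3\notin N$. As $N_3$ is unimodular and $3\in w.N$, the vector $w$ is a cusp.
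\end{proof}

\section{Two examples}\label{examples}

\begin{prop}
Let $X\in\mathcal C_{38}$ have $\rho=2$. For infinitely many $k$, the rank $3^k$ occurs, but $F$ is not isomorphic to a moduli space of stable sheaves of rank $3^k$ on any K3 surface.
\end{prop}

\begin{proof}
Condition \eqref{three} holds with $(a,m)=(7,30)$. So $F$ is birational to $Y=\Hilb^2(S)$, where $\NS(S)=\Z H$ and $H^2=38$. Since 19 is prime, no other K3 surface has the same transcendental Hodge lattice \cite{oguiso}.

First we check that $F\not\cong Y$. Let $2\delta$ be the class of the exceptional divisor of $Y$. As $9^2-4\cdot19=5$, the nef cone of $Y$ is spanned by $H$ and $9H-38\delta$ \cite[\S13]{bm}. An ample class $xH-y\delta$ of square 6 therefore satisfies $3=19x^2-y^2>\frac{95}{81}x^2$, so $x=1$ and the class has divisibility 1. But the Pl\"ucker class of $F$ is ample of square 6 and divisibility 2 \cite{hassett}.

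By Lemma \ref{bundles}, a four-dimensional moduli space of rank $3^k\ge3$ on $S$ consists of $\mu$-stable bundles. Its Mukai vector $(3^k,cH,s)$ satisfies $19c^2\equiv1\pmod{3^k}$, which determines $c$ modulo $3^k$ up to sign. By twisting and dualizing, all these spaces are isomorphic for a given $k$. It is thus enough to show that $Y$ is one of them for infinitely many $k$.

For $Y$ we have $v=(1,0,-1)$. Consider the isotropic vectors $w=(x^2,xyH,19y^2)$, where
\[ x+y\sqrt{19}=(170+39\sqrt{19})^j\,(4\pm\sqrt{19})^k,\qquad j\in\Z,\ k\ge0. \]
Then $v.w=x^2-19y^2=(-3)^k$. The numbers $4\pm\sqrt{19}$ generate distinct primes above 3, so $\gcd(x,19y)=1$ and $w$ is a cusp. The ratio $(x+y\sqrt{19})/(x-y\sqrt{19})$ is a coordinate on the conic of isotropic lines. On our cusps its values form a subgroup of $\R^*$ of rank 2 that contains negative numbers, so they are dense. For bounded $k$ the values are discrete in $\R^*$. Hence the open set $\Omega$ of $Y$ contains such lines for infinitely many $k$, and Proposition \ref{criterion} applies to $\pm w$.
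\end{proof}

\begin{prop}
There is an exceptional $X\in\mathcal C_{78}$ with $D=13$ and $\epsilon=-1$. Thus $\rho=3$ and $X$ has an associated K3 surface, but $F$ is not birational to the Hilbert square of a K3 surface.
\end{prop}

\begin{proof}
Let $P=\langle\tau_1,\tau_2\rangle$ be the negative definite lattice with Gram matrix
\[ -13\begin{pmatrix}2&1\\1&20\end{pmatrix}. \]
Embed it primitively in a summand $U^2$ of $A_2^\perp\subset\Lambda$, and take a very general period orthogonal to $A_2\oplus P$. Then $N=A_2\oplus P$. Every rank-3 sublattice containing $A_2$ has discriminant divisible by 78. So the period avoids the divisors of discriminants 2 and 6, and by Laza \cite{laza} and Looijenga \cite{looijenga} it comes from a smooth cubic $X$. The sublattice $A_2\oplus\Z\tau_1$ shows that $X\in\mathcal C_{78}$.

The vector $w=4\lambda_1+\lambda_2+\tau_1$ is isotropic, with $w.\lambda_1=7$ and $w.\lambda_2=-2$, so it is a cusp of rank 7. Let $L=\NS(S_w)$. We have $\Delta=\disc N=13\cdot39^2$, so $D=13$ and (E3) is vacuous. The pairing on $N\cong U\oplus L$ has rank 2 modulo 13, which gives (E2). The vector $\tau_1-2\tau_2$ is orthogonal to $v$ and $w$ and has square $-6\cdot13^2$. So on $L_\Q$ the form $q$ is $-3(x_1^2-13x_2^2)$, and its value at $(4/3,1/3)$ is $-1$, which gives (E1). Thus $X$ is exceptional, and $\epsilon=\left(\frac{13}7\right)=-1$.
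\end{proof}

\begin{thebibliography}{99}

\bibitem{add} N.~Addington, On two rationality conjectures for cubic fourfolds, \emph{Math. Res. Lett.} 23 (2016); arXiv:1405.4902.

\bibitem{bm_proj} A.~Bayer and E.~Macr\`i, Projectivity and birational geometry of Bridgeland moduli spaces, \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem{bm} A.~Bayer and E.~Macr\`i, MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations, \emph{Invent. Math.} 198 (2014).

\bibitem{bhc} A.~Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups, \emph{Ann. of Math.} 75 (1962).

\bibitem{bruzzo} U.~Bruzzo and A.~Maciocia, Hilbert schemes of points on some K3 surfaces and Gieseker stable bundles, arXiv:alg-geom/9412014.

\bibitem{ctx} J.-L.~Colliot-Th\'el\`ene and F.~Xu, Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms, \emph{Compos. Math.} 145 (2009).

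\bibitem{eo} A.~Eskin and H.~Oh, Ergodic theoretic proof of equidistribution of Hecke points, \emph{Ergodic Theory Dynam. Systems} 26 (2006); arXiv:math/0409507.

\bibitem{gs} S.~Galkin and E.~Shinder, The Fano variety of lines and rationality problem for a cubic hypersurface, arXiv:1405.5154.

\bibitem{guere} J.~Gu\'er\'e, On the irrationality of cubic fourfolds, arXiv:2603.04518.

\bibitem{hassett} B.~Hassett, Special cubic fourfolds, \emph{Compositio Math.} 120 (2000).

\bibitem{huy_abelian} D.~Huybrechts, Derived and abelian equivalence of K3 surfaces, \emph{J. Algebraic Geom.} 17 (2008).

\bibitem{huy_cubic} D.~Huybrechts, The K3 category of a cubic fourfold, \emph{Compos. Math.} 153 (2017).

\bibitem{hl} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{kneser} M.~Kneser, Darstellungsma\ss e indefiniter quadratischer Formen, \emph{Math. Z.} 77 (1961).

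\bibitem{laza} R.~Laza, The moduli space of cubic fourfolds via the period map, \emph{Ann. of Math.} 172 (2010).

\bibitem{li} J.~Li, Algebraic geometric interpretation of Donaldson's polynomial invariants, \emph{J. Differential Geom.} 37 (1993).

\bibitem{looijenga} E.~Looijenga, The period map for cubic fourfolds, \emph{Invent. Math.} 177 (2009).

\bibitem{mn} C.~G.~Madonna and V.~V.~Nikulin, On correspondences of a K3 surface with itself. III, arXiv:math/0606239.

\bibitem{markman} E.~Markman, A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in \emph{Complex and differential geometry}, Springer Proc. Math. 8, 2011.

\bibitem{mm} D.~Mattei and R.~Meinsma, Obstruction classes for moduli spaces of sheaves and Lagrangian fibrations, arXiv:2404.16652.

\bibitem{myy} H.~Minamide, S.~Yanagida, and K.~Yoshioka, Some moduli spaces of Bridgeland's stability conditions, arXiv:1111.6187.

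\bibitem{oguiso} K.~Oguiso, K3 surfaces via almost-primes, \emph{Math. Res. Lett.} 9 (2002).

\bibitem{omeara} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{openai} OpenAI, Irrational cubic fourfolds with geometric K3 categories, preprint, 2026, github.com/openai/math.

\bibitem{ouchi} G.~Ouchi, Hilbert schemes of two points on K3 surfaces and certain rational cubic fourfolds, arXiv:1805.05176.

\bibitem{prieto} Y.~Prieto-Monta\~nez, On hyperk\"ahler manifolds of K3$^{[n]}$-type with large Picard number, arXiv:2408.16610.

\bibitem{serre} J.-P.~Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{yoshioka} K.~Yoshioka, Moduli spaces of stable sheaves on abelian surfaces, \emph{Math. Ann.} 321 (2001).

\bibitem{zimmer} R.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
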